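\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rad}{\operatorname{Rad}}
\newcommand{\prad}{\operatorname{PRad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bom}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{0}}

\begin{document}

\title[The radical of an analytic crossed product]{The radical of an
analytic crossed product: \\ a short proof}
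\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donsig, Katavolos and Manoussos described the Jacobson radical of
$C_0(X)\times_\phi\bbZ_+^d$ in terms of recurrent points. We prove
their theorem in full, obtaining each of its two inclusions by
iterating one identity between monomials. The proof needs no
combinatorics of return times, no wandering sets and no transfinite
induction. We also note that metrisability of $X$ can be dropped, and
that the prime radical need not be dense in the Jacobson radical.
\end{abstract}

\maketitle

Analytic crossed products are nonselfadjoint operator algebras built
from dynamical systems. They originate with Arveson~\cite{Arv}, and
their norm-closed form with Arveson and Josephson~\cite{AJ}, who asked
whether they must be semisimple. The complete answer was given some
thirty years later by Donsig, Katavolos and Manoussos~\cite{DKM}.

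For a single map their result reads as follows. Let $\phi$ be a
continuous proper surjection of $X$, and let $X_r$ consist of the
\emph{recurrent} points, those $x$ for which $\phi^{n_k}(x)\to x$
along some strictly increasing sequence $(n_k)$. Each element of
$C_0(X)\times_\phi\bbZ_+$ has a Fourier series
$\sum_{n\ge0}U^nf_n$ with coefficients in $C_0(X)$.

\begin{theorem}[\cite{DKM}]\label{one}
Let $X$ be locally compact and metrisable. An element
$\sum_{n\ge0}U^nf_n$ of $C_0(X)\times_\phi\bbZ_+$ lies in the
Jacobson radical exactly when $f_0=0$ and every $f_n$ is zero on $X_r$.
\end{theorem}

The purpose of this note is to give a short proof of the general
form of this theorem, for actions of $\bbZ_+^d$, together with its
supplement on the prime radical~\cite[Theorem~18]{DKM}.

The theorem was preceded by work of Muhly~\cite{Muh}, who obtained
radical elements from wandering sets, of Peters~\cite{Pet84,Pet88} on
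the ideal structure, and of Mastrangelo, Muhly and Solel~\cite{MMS},
which covers free actions. Since then, Davidson and
Katsoulis~\cite{DK} have characterised semisimplicity for systems of
noncommuting maps, Khemphet and Peters~\cite{KP} have applied
Theorem~\ref{one} to semicrossed products of the disc algebra, and
Wiart~\cite{Wia} has studied the radical when the coefficient algebra
is a simple C$^*$-algebra. The only earlier proof of the full theorem
that we know is the original one.

That proof has two halves. To exclude a monomial from the radical, it
forms products $P_{k+1}=P_kC_kP_k$, where the $C_k$ are monomials with
summable weights, and uses positivity of the coefficients; the idea
goes back to Donsig~\cite{Don}. We borrow both the products and the
use of positivity. In~\cite{DKM}, however, the products are expanded
explicitly over a recursively defined family of index sets, and a
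separate recurrence lemma supplies points which return at all of those
indices. We never expand them. We follow a single number, the value of
the coefficient of $P_k$ at the given recurrent point, and at each
step we need just one return of that point.

The other half of the proof in~\cite{DKM} removes wandering sets
repeatedly until it reaches a centre, identifies this centre with the
closure of the recurrent points, and follows a corresponding chain of
ideals by transfinite induction. We argue in the opposite direction,
starting from a monomial outside the radical and constructing a
recurrent point. The same products can be kept outside the radical, as
in Levitzki's description of the prime radical~\cite{Lev}, and after
cutting down, their supports shrink to the required point. This last
step is the classical way of finding recurrent points in nested sets;
compare \cite[Theorem~1.27]{Fur} and \cite[Proposition~9]{DKM}.

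Once the notation is fixed, Sections~1 and~2 treat the two halves.
Section~3 combines them in Theorem~\ref{main}, and closes with two
complements which play no part in the proof.

\subsection{Analytic Crossed Products}
Throughout, $X$ is a locally compact metrisable space and
$(\phi_\bn)_{\bn\in\bbZ_+^d}$ is an action of $\bbZ_+^d$ on $X$ by
continuous proper surjections. We order $\bbZ_+^d$ coordinatewise and
write $\supp\bn=\{j:n_j>0\}$. Represent $C_0(X)$ faithfully on a
Hilbert space $H_0$, and define operators on
$H_0\otimes\ell^2(\bbZ_+^d)$ by
\[
f(\xi\otimes e_\bk)=(f\circ\phi_\bk)\xi\otimes e_\bk,
\qquad
U_\bn(\xi\otimes e_\bk)=\xi\otimes e_{\bk+\bn}.
\]
Then $fU_\bn=U_\bn(f\circ\phi_\bn)$. The algebra
$\mcA=C_0(X)\times_\phi\bbZ_+^d$ is the closed linear span of the
\emph{monomials} $U_\bn f$, $f\in C_0(X)$. The isometries $U_\bn$ need
not belong to $\mcA$, but they multiply $\mcA$ into itself on either
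side. The identity which we shall iterate is
\begin{equation}\label{double}
(U_\bs g)\,U_{\bp-\bs}\,(U_\bs g)=U_{\bs+\bp}\,(g\circ\phi_\bp)\,g
\qquad(\bp\ge\bs).
\end{equation}

Let $E_\bn(A)$ be the $(\bn,\bz)$ entry of the operator matrix of $A$.
This defines a contraction $E_\bn:\mcA\to C_0(X)$ which sends an
absolutely convergent sum $\sum U_\bom f_\bom$ to $f_\bn$. For
$\bt\in\mathbb{R}^d$, conjugation by the unitary
$\xi\otimes e_\bk\mapsto e^{i\bk\cdot\bt}\xi\otimes e_\bk$ is an
isometric automorphism $\theta_\bt$ of $\mcA$, multiplying $U_\bn f$ by
$e^{i\bn\cdot\bt}$. For $A\in\mcA$, the periodic function
$\bt\mapsto\theta_\bt(A)$ is norm continuous and has Fourier
coefficients $U_\bn E_\bn(A)$, as one sees by approximating $A$ with
finite sums of monomials. By Fej\'er's theorem, $A$ lies in the closed
linear span of the monomials $U_\bn E_\bn(A)$.

\subsection{Radicals and Semiprime Ideals}
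The Jacobson radical $\rad\mcA$ and the prime radical $\prad\mcA$ are
the intersections of the primitive ideals and of the prime ideals,
respectively. We use these standard facts~\cite[Chapter~4]{Pal}:
primitive ideals are prime, so that $\prad\mcA\subseteq\rad\mcA$; and
$\rad\mcA$ is closed, is invariant under automorphisms, and consists
of quasinilpotent elements. In particular, for $A\in\rad\mcA$ the
function $\bt\mapsto\theta_\bt(A)$ takes its values in $\rad\mcA$, and
the preceding paragraph gives
\begin{equation}\label{graded}
A\in\rad\mcA\iff U_\bn E_\bn(A)\in\rad\mcA\ \text{ for all }\bn.
\end{equation}

An ideal $\mcI$ is \emph{semiprime} if, for $A\in\mcA$, the inclusion
$A\mcA A\subseteq\mcI$ implies $A\in\mcI$. Prime ideals are semiprime,
because this inclusion puts the cube of the ideal generated by $A$
inside $\mcI$. Hence so are their intersections, including both
radicals.

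\section{Recurrent Points and Growth of Powers}

We use the directional form of recurrence introduced in~\cite{DKM}.

\begin{definition}
For $J\subseteq\{1,\ldots,d\}$, the set $X_{Jr}$ of
\emph{$J$-recurrent} points consists of those $x$ such that
$\phi_{\bp_k}(x)\to x$ for some sequence $(\bp_k)$ in $\bbZ_+^d$ whose
$j$-th coordinates increase strictly for every $j\in J$.
\end{definition}

When $J$ is empty we may take $\bp_k=\bz$, so that $X_{Jr}=X$. The
first half of the theorem is the following lemma.

\begin{lemma}\label{out}
Let $J=\supp\bq$. If $f(x)\ne0$ for some $x\in X_{Jr}$, then
$U_\bq f\notin\rad\mcA$.
\end{lemma}

To apply~\eqref{double} we need return times $\bp\ge\bs$. Accordingly,
let $\Sigma(x)$ be the set of $\bs\in\bbZ_+^d$ such that every
neighbourhood of $x$ contains $\phi_\bp(x)$ for some $\bp\ge\bs$. For
a recurrent point of a single map this is all of $\bbZ_+$, so the next
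observation matters only when $d>1$.

\begin{lemma}\label{ret}
The set $\Sigma(x)$ is closed under addition, and the return time
$\bp$ in its definition can always be chosen in $\Sigma(x)$.
\end{lemma}

\begin{proof}
Let $\bs,\bs'\in\Sigma(x)$ and let $V$ be an open neighbourhood of
$x$. Choose $\bp\ge\bs$ with $\phi_\bp(x)\in V$, and then
$\bp'\ge\bs'$ with $\phi_{\bp'}(x)\in\phi_\bp^{-1}(V)$. Then
$\phi_{\bp+\bp'}(x)\in V$, and so $\bs+\bs'\in\Sigma(x)$.

If the $j$-th standard generator of $\bbZ_+^d$ is not in $\Sigma(x)$,
some neighbourhood of $x$ contains no $\phi_\bp(x)$ with $p_j>0$.
Shrink $V$ so that it lies in these finitely many neighbourhoods.
Every $\bp$ with $\phi_\bp(x)\in V$ is now either $\bz$ or a sum of
generators belonging to $\Sigma(x)$, and hence lies in $\Sigma(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{out}]
Multiplying on the right by a large positive multiple of $\bar f$, we
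may suppose that $f\ge0$ and $f(x)>2$. We construct monomials
$P_k=U_{\bs_k}g_k$ such that
\[
\bs_k\in\Sigma(x),\qquad g_k\ge0,\qquad g_k(x)>2^{k+1}.
\]
Since $x$ is $J$-recurrent, $\bq\in\Sigma(x)$, and we take
$P_0=U_\bq f$. Given $P_k$, the set $\{g_k>2^{k+1}\}$ is a
neighbourhood of $x$, so by Lemma~\ref{ret} it contains $\phi_\bp(x)$
for some $\bp\in\Sigma(x)$ with $\bp\ge\bs_k$. Put
\[
B_k=2^{-k}U_{\bp-\bs_k},\qquad P_{k+1}=P_kB_kP_k.
\]
By~\eqref{double}, we have $\bs_{k+1}=\bs_k+\bp\in\Sigma(x)$ and
$g_{k+1}=2^{-k}(g_k\circ\phi_\bp)g_k\ge0$, whence
$g_{k+1}(x)>2^{-k}(2^{k+1})^2=2^{k+2}$, as required.

Now let $B=\sum_{k\ge0}B_k$ and $Q_k=P_0(BP_0)^{2^k-1}$. When
multiplied out, $Q_k$ is an absolutely convergent sum of monomials with
nonnegative coefficients. One of these monomials is $P_k$, because
$Q_0=P_0$ and $Q_{k+1}=Q_kBQ_k$. Therefore
\[
\|Q_k\|\ge E_{\bs_k}(Q_k)(x)\ge g_k(x)>2^{k+1},
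\]
and the powers of $BP_0$ are unbounded. So $(BP_0)^2=(BP_0B)P_0$ is an
element of $\mcA P_0$ which is not quasinilpotent, and
$P_0\notin\rad\mcA$.
\end{proof}

\section{Nested Supports and Semisimplicity}

The converse of Lemma~\ref{out} uses only that the radical is closed
and semiprime.

\begin{lemma}\label{in}
Let $\mcI$ be a closed semiprime ideal of $\mcA$ and let $J=\supp\bq$.
If $U_\bq f\notin\mcI$, then $f(x)\ne0$ for some $x\in X_{Jr}$.
\end{lemma}

\begin{proof}
Fix a metric on $X$. From a monomial $P=U_\bs g$ outside $\mcI$ we can
obtain others in two ways.

\smallskip
(a) \emph{There is $\bp\ge\bs$ with
$U_{\bs+\bp}(g\circ\phi_\bp)g\notin\mcI$.}
Otherwise~\eqref{double} gives $PU_\bn P\in\mcI$ for all $\bn$, so
$P(U_\bn h)P=(PU_\bn P)(h\circ\phi_\bs)\in\mcI$ for every monomial
$U_\bn h$. As $\mcI$ is closed, $P\mcA P\subseteq\mcI$, which forces
$P\in\mcI$.

\smallskip
(b) \emph{Given $\varepsilon>0$, there is $h\in C_0(X)$ with
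$U_\bs h\notin\mcI$ whose support is a compact subset of $\{g\ne0\}$
of diameter less than $\varepsilon$.}
Indeed, by partitions of unity, $g$ is a uniform limit of finite sums
of functions with such supports, and $\mcI$ is a closed subspace.

\smallskip
Apply (b) to $U_\bq f$, and then apply (a) and (b) alternately. This
produces monomials $U_{\bs_k}h_k\notin\mcI$ and indices
$\bp_k\ge\bs_k$, with $\bs_0=\bq$ and $\bs_{k+1}=\bs_k+\bp_k$, such
that the compact sets $K_k=\supp h_k$ satisfy $\diam K_k\to0$ and
\begin{equation}\label{nest}
K_0\subseteq\{f\ne0\},\qquad
K_{k+1}\subseteq K_k\cap\phi_{\bp_k}^{-1}(K_k).
\end{equation}
No $h_k$ is zero, so the sets $K_k$ have a common point $x$, and
$f(x)\ne0$. Both $x$ and $\phi_{\bp_k}(x)$ belong to $K_k$, so
$\phi_{\bp_k}(x)\to x$. Finally, $\bp_{k+1}\ge\bs_{k+1}\ge\bq+\bp_k$,
and hence $x\in X_{Jr}$.
\end{proof}

The semisimplicity criterion of~\cite{DKM} is an immediate consequence.

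\begin{corollary}
These three conditions are equivalent:
\begin{enumerate}
\item the $\{1,\ldots,d\}$-recurrent points are dense in $X$;
\item $\rad\mcA=\{0\}$;
\item $\prad\mcA=\{0\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
A $\{1,\ldots,d\}$-recurrent point is $J$-recurrent for every $J$, so
the first condition implies the second by Lemma~\ref{out}
and~\eqref{graded}. The second implies the third. If the third holds,
Lemma~\ref{in} applies with $\mcI=\{0\}$, $\bq=(1,\ldots,1)$ and any
$f\ne0$, and yields the first.
\end{proof}

\section{The Jacobson Radical and the Prime Radical}

\begin{theorem}[{\cite[Theorem~18]{DKM}}]\label{main}
Let $X$ be locally compact and metrisable, and let
$\mcA=C_0(X)\times_\phi\bbZ_+^d$. Let $\mathcal{M}$ be the set of
monomials $U_\bn f$ such that $\bn\ne\bz$ and $f$ is zero on $X_{Jr}$,
where $J=\supp\bn$. Then $\rad\mcA$ is the closed linear span of
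$\mathcal{M}$, and hence is the closed ideal generated by $\mathcal{M}$.

Furthermore, $\rad\mcA$ is the smallest closed semiprime ideal of
$\mcA$. In particular, the two radicals coincide precisely when
$\prad\mcA$ is closed.
\end{theorem}

\begin{proof}
By Lemma~\ref{out}, every nonzero monomial in $\rad\mcA$ belongs to
$\mathcal{M}$; the index $\bn=\bz$ is excluded because all points are
$\emptyset$-recurrent. By~\eqref{graded} and Fej\'er's theorem, these
monomials span a dense subspace of $\rad\mcA$. Together with
Lemma~\ref{in}, this shows that
\[
\rad\mcA\subseteq\overline{\operatorname{span}}\,\mathcal{M}
\subseteq\mcI
\]
for every closed semiprime ideal $\mcI$. Since $\rad\mcA$ is itself
such an ideal, all but the last assertion follow. If $\prad\mcA$ is
closed, we may take $\mcI=\prad\mcA$ and conclude that the radicals are
equal. Conversely, if they are equal then $\prad\mcA$ is closed.
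\end{proof}

For $d=1$ this is Theorem~\ref{one}, since the maps $E_n$ are
continuous and each $A$ is in the closed span of the monomials
$U^nE_n(A)$.

\begin{remark}
Theorem~\ref{main} holds for every locally compact Hausdorff space,
provided $x$ is called $J$-recurrent when $\Sigma(x)$ contains all
indices with support $J$. (For metrisable $X$ this agrees with the
earlier definition.) Only the end of the proof of Lemma~\ref{in} needs
to be changed. Construct the sets~\eqref{nest} without any condition on
diameters, and let $K=\bigcap_kK_k$. Extend the maps $\phi_\bp$ to the
one-point compactification of $X$, and let $S$ be the closure of
$\{\phi_\bp:\bp\ge\bq\}$ among all self-maps of that space, under
pointwise convergence. Then $S$ is a compact Hausdorff semigroup in
which each map $u\mapsto u\circ v$ is continuous. By Ellis's
lemma~\cite{Ell}, every nonempty closed subsemigroup of such a
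semigroup contains an idempotent. The closed subsemigroup
$\{u\in S:u(K)\subseteq K\}$ is nonempty, since by~\eqref{nest} it
contains the cluster points of $(\phi_{\bp_k})$. Choose an idempotent
$u$ in it and a point $x\in u(K)$. Then $f(x)\ne0$ and $u(x)=x$, so
$\bq\in\Sigma(x)$. By Lemma~\ref{ret} all multiples of $\bq$ lie in
$\Sigma(x)$, and therefore $x$ is $J$-recurrent.
\end{remark}

It is left undecided in~\cite{DKM} whether $\prad\mcA$ is always dense
in $\rad\mcA$. The following example shows that it is not. We use the
standard fact that every element of the prime radical is nilpotent.

\begin{example}
Let $\phi$ be the left shift on $\{0,1\}^{\bbZ}$, let $y$ be the
indicator function of $\{1,2,4,8,\ldots\}$, and let $X$ be the closure
of the set of points $y^{(m)}=\phi^m(y)$, $m\in\bbZ$. Each of the
blocks $11,101,1001,\ldots$ occurs at most once in $y$, and hence at
most once in any point of $X$. It follows that the zero sequence is
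the only recurrent point. Thus $Uf\in\rad\mcA$, where $f(w)=w_0$. Each
$y^{(m)}$ is isolated in $X$, being determined by the position of the
block $11$; let $\chi_m$ be the characteristic function of this point.
Also, $y^{(2^i)}$ converges to the indicator function $z$ of $\{0\}$,
and $f(z)=1$.

Suppose that $A\in\rad\mcA$ and that $g=E_1(A)$ does not vanish at
$z$. Choose $l$ so that $g(y^{(2^i)})\ne0$ for $i\ge l$, and put
\[
B=\sum_{j\ge l}2^{-j}\,U^{2^j-1}\chi_{2^j+1}.
\]
Since $E_0(A)=0$, for $i\ge l$ the value $E_n(BA)(y^{(2^i)})$ is zero
unless $2^i+n=2^{j+1}$ for some $j\ge i$; when $j=i$ it equals
$2^{-i}g(y^{(2^i)})$. The only way to pass from $2^l$ to $2^{l+N}$ in
$N$ such steps is through consecutive powers of $2$. Hence
\[
E_{2^{l+N}-2^l}\bigl((BA)^N\bigr)(y^{(2^l)})
=\prod_{i=l}^{l+N-1}2^{-i}g(y^{(2^i)})\ne0
\]
for every $N\ge1$. So $BA$ is not nilpotent, and $A\notin\prad\mcA$.
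Consequently every $A\in\prad\mcA$ has $E_1(A)(z)=0$, and therefore
$\|Uf-A\|\ge1$.
\end{example}

\end{document}
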